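# Universality beyond linear perturbations in SU($N$)-natural inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear metric perturbations of SU($N$)-natural inflation are known to coincide with those of chromo-natural inflation under $g\to g\lambda$. We show that this holds for all tree-level correlators and every compact gauge group. At one loop, the group enters only through the numbers of spin-$j$ multiplets in its adjoint representation. We then analyze these multiplets for all $j\ge 1/2$ and all helicities, at gauge field amplitudes $m_Q\ge2$. Exactly one of the $4j+2$ modes of a multiplet is amplified. Its occupation number, obtained in closed form, decreases with $j$ toward $e^{\pi m_Q}$, while that of every other mode is below $e^{-m_Q}$. This yields the exponentially enhanced part of the one-loop backreaction in closed form, and it cannot be absorbed into $g\lambda$. For the irreducible embedding it exceeds its chromo-natural counterpart already in SU(3) at $m_Q=3$, and it grows as $N^5$ at fixed $g\lambda$.

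## I. Introduction

Inflation requires a potential that remains flat under quantum corrections, and the shift symmetry of an axion provides one [1]. In chromo-natural inflation (CNI) [2], the axion is also coupled to SU(2) gauge fields, whose isotropic background slows its motion. One tensor polarization of the gauge field is transiently tachyonic and sources chiral gravitational waves [3,4]. This excludes the original model, but gives an observable signal if the axion is a spectator [5]. The same mode backreacts on the background [5,6] and limits the range of perturbation theory [7,8].

For SU($N$), each embedding of SU(2) gives an isotropic solution, labeled by a constant $\lambda$ [9,10]. Fujita, Murai and Namba [11] proved that the linear metric perturbations are then those of CNI with the gauge coupling $g$ replaced by $g\lambda$. The remaining gauge fields form SU(2) multiplets that decouple at this order. Ref. [11] left open whether these multiplets become visible nonlinearly or through loops, and whether product groups behave differently.

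Little is known about the dynamics of the additional multiplets. Their quadratic actions were written down for SU(3) in Ref. [11], and their stability at zero momentum was studied in Refs. [4,9]. Adshead, Martinec and Wyman [4, App. B] pointed out that at finite momentum higher spins might aggravate the tachyonic instability and invalidate perturbation theory. Particle production and backreaction have been computed analytically for the SU(2) tensor modes [6], and for scalars and fermions on the SU(2) background [12,13]. To our knowledge, no such result exists for gauge fields of general spin, where several components mix and obey a Gauss constraint.

In this paper, we determine how far the universality extends and compute a term that breaks it. We first show that it holds for all tree-level correlators. The underlying classical truncation to SU(2) is well known (see, e.g., Ref. [14]), and we add its consequences for product groups and one-loop diagrams. Our main result is the spectrum of the additional multiplets for all spins and helicities. It answers the question of Ref. [4]: higher spin weakens the amplification per mode, but the larger phase space makes the backreaction grow rapidly with $N$.

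Section II sets up the model, and Sec. III treats the correlators. We obtain the spectrum in Sec. IV and the backreaction in Sec. V, and conclude in Sec. VI. Two calculations are given in the appendices.

## II. Model and background solutions

We absorb the coupling into the gauge field, $\mathcal A_\mu=gA^a_\mu T_a$, and consider

$$
\mathcal L=-\frac14\langle F_{\mu\nu},F^{\mu\nu}\rangle+\frac{\phi}{4f}\langle F_{\mu\nu},\tilde F^{\mu\nu}\rangle+\mathcal L_0 . \tag{1}
$$

Here $F_{\mu\nu}=\partial_\mu\mathcal A_\nu-\partial_\nu\mathcal A_\mu+i[\mathcal A_\mu,\mathcal A_\nu]$ and $\langle X,Y\rangle=2\,\mathrm{Tr}(XY)/g^2$. The term $\mathcal L_0$ contains gravity, the axion $\phi$ with potential $V$, and possibly a separate inflaton. Any compact gauge group is allowed. For a product group, $\langle\,,\rangle$ is a sum over the factors, each with its own coupling $g_r$, while $f$ is common to all of them.

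The isotropic backgrounds are

$$
\bar{\mathcal A}_0=0,\qquad \bar{\mathcal A}_i=\mu(\tau)L_i,\qquad \mathbf L\times\mathbf L=i\mathbf L,\qquad \langle L_i,L_l\rangle=\frac{\delta_{il}}{g_*^2}, \tag{2}
$$

where $\tau$ is conformal time. In the notation of Ref. [11], $L_i=\mathcal T_i/\lambda$, $\mu=g\lambda aQ$ and $g_*=g\lambda$. For a product group, $L_i$ is the sum of the generators in the factors that carry a background, and $g_*^{-2}=\sum_r(g_r\lambda_r)^{-2}$.

The gauge field part of the homogeneous Lagrangian is

$$
\bar L=\frac{1}{g_*^2}\left[\frac32(\partial_\tau\mu)^2-\frac32\mu^4+\frac{\partial_\tau\phi}{f}\,\mu^3\right]. \tag{3}
$$

We write $m\equiv m_Q=\mu/(aH)$ and $\xi=\dot\phi/(2fH)$. In the de Sitter limit, the stationary solution obeys

$$
\xi=m+\frac1m,\qquad \ddot\phi+3H\dot\phi+\partial_\phi V=-\frac{3H^4}{f}\frac{m^3}{g_*^2}. \tag{4}
$$

Let $\mathfrak h$ be the span of the $L_i$, and $\mathfrak m$ its orthogonal complement in the gauge algebra. We denote by $d_j$ the number of spin-$j$ representations of $\mathfrak h$ in the complexification of $\mathfrak m$. The irreducible embedding in SU($N$) has $\lambda^2=6/[N(N^2-1)]$ [9] and one multiplet for each $j=2,\dots,N-1$. Every other embedding in SU($N$) commutes with a U(1), so it has $d_0\ge1$.

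## III. Universality of tree-level correlators

Consider any correlator $\mathcal G$ of the metric, the scalar fields and the $\mathfrak h$ components of the gauge field. We show that its loop expansion is

$$
\mathcal G=\mathcal G^{\rm CNI}_{\rm tree}(g_*)+\mathcal G^{\rm CNI}_{\text{1-loop}}(g_*)+\sum_j d_j\,\mathcal G_j(g_*)+(\text{two loops}), \tag{5}
$$

where the one-loop functions $\mathcal G_j$ depend on neither the gauge group nor the embedding. No slow-roll approximation is needed.

Split $\mathcal A=\mathcal A^\parallel+\mathcal A^\perp$ along $\mathfrak h\oplus\mathfrak m$. Let $F^\parallel$ and $D^\parallel$ be built from the full field $\mathcal A^\parallel$, including its fluctuations. Then

$$
F_{\mu\nu}=F^\parallel_{\mu\nu}+G_{\mu\nu}+i[\mathcal A^\perp_\mu,\mathcal A^\perp_\nu],\qquad G_{\mu\nu}=D^\parallel_\mu\mathcal A^\perp_\nu-D^\parallel_\nu\mathcal A^\perp_\mu . \tag{6}
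$$

Invariance of the inner product gives $[\mathfrak h,\mathfrak m]\subset\mathfrak m$, so $G_{\mu\nu}$ is orthogonal to $F^\parallel$. Hence

$$
\langle F_{\mu\nu},F_{\rho\sigma}\rangle=\langle F^\parallel_{\mu\nu},F^\parallel_{\rho\sigma}\rangle+\langle G_{\mu\nu},G_{\rho\sigma}\rangle+i\langle[F^\parallel_{\mu\nu},\mathcal A^\perp_\rho],\mathcal A^\perp_\sigma\rangle+i\langle[F^\parallel_{\rho\sigma},\mathcal A^\perp_\mu],\mathcal A^\perp_\nu\rangle+\mathcal O\big((\mathcal A^\perp)^3\big). \tag{7}
$$

For an arbitrary metric and axion, the action therefore has three properties:

- Its part without $\mathcal A^\perp$ is the CNI action with coupling $g_*$.
- It has no term linear in $\mathcal A^\perp$.
- Its part quadratic in $\mathcal A^\perp$ involves only the action of $\mathfrak h$ on $\mathfrak m$, so it is a sum of universal terms, one for each multiplet.

These properties survive gauge fixing if we treat $\mathcal A^\parallel$ as in CNI and use a condition such as $D^\parallel_i\mathcal A^\perp_i=0$. The ghosts in $\mathfrak m$ are then counted as $\perp$ fields.

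Now take an in-in diagram for $\mathcal G$. It has no external $\perp$ line, and a vertex with one $\perp$ leg has at least two. The $\perp$ lines thus form a graph without endpoints, which is either empty or contains a loop. In a tree diagram it is empty. In a one-loop diagram it is empty or a single cycle, whose vertices all come from the quadratic part of the action. Summing over the multiplet in the cycle gives Eq. (5).

Tree-level non-Gaussianity of any order therefore cannot distinguish these models from CNI, even for product groups with unequal couplings. To go further, we need the dynamics of the multiplets.

## IV. Spectrum of the additional multiplets

From now on $H$, $m$ and $\xi=m+1/m$ are constant, and $m\ge2$. A singlet behaves as an Abelian field [15], so in this section we take $j\ge1/2$. Define

$$
\kappa_j=(j+1)m+\frac1m,\qquad \nu_j^2=j(j+1)m^2+2j-\frac14,\qquad \tilde\nu_j^2=j(j+1)m^2-2j-\frac94, \tag{8}
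$$

$$
\mathcal N(\kappa,\nu)=\frac{e^{2\pi\kappa}+e^{-2\pi\nu}}{2\sinh2\pi\nu}. \tag{9}
$$

The quantity $\tilde\nu_j$ occurs only for $j\ge1$. Both $\nu_j$ and $\tilde\nu_j$ are real and exceed $m/2$.

We label the modes by their helicity $M$ under the unbroken rotations. There is one mode for each of $M=\pm(j+1)$ and $M=\pm j$, and there are two for each $|M|\le j-1$. Starting from the Bunch–Davies vacuum, we will prove the following.

**(a)** The late-time occupation numbers satisfy

$$
\begin{aligned}
&M=\pm(j+1):&& n=\mathcal N(\pm\kappa_j,\nu_j),\\
&M=\pm j:&& n=\mathcal N\big(\pm(\kappa_j-m),\nu_j\big),\\
&|M|\le j-1:&& \mathcal N\big(mM\pm\tfrac1m,\nu_j\big)\le n_\pm\le\mathcal N\big(mM\pm\tfrac1m,\tilde\nu_j\big).
\end{aligned} \tag{10}
$$

**(b)** Only $M=j+1$ is amplified. The other $4j+1$ modes are never tachyonic and have $n<e^{-m}$. Their mode functions are bounded at all times by a constant independent of $m$.

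**(c)** The occupation number $n_j\equiv\mathcal N(\kappa_j,\nu_j)$ of the amplified mode decreases strictly with $j$ and tends to $e^{\pi m}$.

For $j=1$, the first line of Eq. (10) is the known result for the CNI tensor modes [6].

### A. Mode equations

In the temporal gauge, with a homogeneous axion, the gauge field obeys

$$
\partial_\tau^2\boldsymbol{\mathcal A}+\mathbf D\times\mathbf B+2\xi aH\,\mathbf B=0,\qquad \mathbf D\cdot\partial_\tau\boldsymbol{\mathcal A}=0, \tag{11}
$$

and the background has $\bar{\mathbf B}=-\mu^2\mathbf L$. By Sec. III, the axion and metric perturbations do not enter the linear equations for $\mathfrak m$.

Take $\delta\boldsymbol{\mathcal A}=\chi\,e^{-ikz}$, where $\chi$ is a spatial vector with values in the spin-$j$ representation. We set $x=k/(aH)$ and $s=m/x$, and denote $d/dx$ by a prime. The background covariant derivative is $-ik\mathbf P$ with $\mathbf P=\hat{\mathbf z}-s\mathbf L$. Introduce the Hermitian operators

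$$
h\chi=i\hat{\mathbf z}\times\chi,\qquad \Sigma\chi=-i\mathbf L\times\chi,\qquad \mathcal C\chi=i\mathbf P\times\chi=(h+s\Sigma)\chi . \tag{12}
$$

The operator $\Sigma$ equals $-j$, $1$ and $j+1$ on total angular momentum $j+1$, $j$ and $j-1$, respectively. Since $\delta\mathbf B=-k\,\mathcal C\chi$, linearizing Eq. (11) gives

$$
\chi''+\Omega^2\chi=0,\qquad \Omega^2=\mathcal C^2+s^2\Sigma-\frac{2\xi}{x}\,\mathcal C,\qquad \mathbf P\cdot\chi'-\mathbf P'\cdot\chi=0. \tag{13}
$$

The helicity $M=h+L_3$ is conserved.

For $M=\pm(j+1)$ there is a single state, with $h=\pm1$ and $\Sigma=-j$, and the constraint is empty. Its amplitude $b$ obeys the Whittaker equation

$$
b''+\left(1\mp\frac{2\kappa_j}{x}+\frac{\nu_j^2+1/4}{x^2}\right)b=0. \tag{14}
$$

For $|M|\le j$, we define

$$
\rho^2=j(j+1)-M^2,\quad v=1-Ms,\quad \omega^2=v^2+\rho^2s^2,\quad \gamma=\frac{M}{\rho^2},\quad \eta=\sqrt{1-\gamma^2}. \tag{15}
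$$

In Appendix A we solve the constraint and remove the gauge mode. The physical amplitudes $b=(b_1,b_2)$ then satisfy $b''+\mathcal Wb=0$, with

$$
\mathcal W=\omega^2-\frac{2s}{m^2}\begin{pmatrix}\gamma v&\eta\omega\\ \eta\omega&-\gamma v\end{pmatrix}+\frac1{m^2}\begin{pmatrix}\dfrac{3\rho^2s^4}{\omega^4}-\dfrac{2s^2v}{\omega^2}&0\\ 0&-2s^2\end{pmatrix}. \tag{16}
$$

For $|M|=j$, we have $\eta=0$ and only $b_1$ exists. We also write $\mathcal W$ for the bracket in Eq. (14).

### B. Particle production

We obtain the particle numbers without solving Eq. (16), by continuing the solutions to negative $x$. Continuation in complex time is familiar from multistate Landau–Zener theory [16]. The reflection $x\to-x$ was recently used to derive Eq. (9) for a single field [17]. Here we need a matrix version for a constrained system.

At large $x$, $\mathcal W=1-2K/x+\mathcal O(x^{-2})$ with a constant real symmetric matrix $K$. Its eigenvalues are

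$$
\pm\kappa_j\ \ \text{for }M=\pm(j+1),\qquad \pm(\kappa_j-m)\ \ \text{for }M=\pm j,\qquad mM\pm\frac1m\ \ \text{for }|M|\le j-1 . \tag{17}
$$

The Bunch–Davies modes are the columns of the solution

$$
b(x)=\frac{1}{\sqrt2}\,e^{ix}x^{-iK}\,[1+\mathcal O(1/x)] . \tag{18}
$$

This form and its derivative hold throughout $0\le\arg x\le\pi$. To see this, write the Volterra equation for $b$ along vertical rays. Its iteration converges because $x^{\pm iK}$ is bounded in this half plane and the $\mathcal O(x^{-2})$ term is integrable.

The matrix (16) has spurious singularities at the complex zeros of $\omega^2$. We therefore lift Eq. (18) to a solution $U$ of Eq. (13), whose only singular points are $0$ and $\infty$. On each half of the real axis, Eq. (13) conserves the product

$$
(\chi,\tilde\chi)=-i(\chi^\dagger\tilde\chi'-\chi'^\dagger\tilde\chi). \tag{19}
$$

On constrained solutions this equals the same expression in terms of $b$, and the gauge mode drops out (Appendix A).

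At $x\to0$, $x^2\Omega^2\to m^2\Sigma(\Sigma-1)-2\Sigma$. Total angular momentum $j+1$ and $j-1$ thus give the exponents $1/2\pm i\nu_j$ and $1/2\pm i\tilde\nu_j$. Angular momentum $j$ gives $-1$, which belongs to the gauge mode, and $2$.

Let $\nu=\mathrm{diag}(\nu_j,\tilde\nu_j)$, or $\nu=\nu_j$ if $|M|\ge j$. Let $f_\pm$ be the Frobenius solutions that behave as $x^{1/2\pm i\nu}/\sqrt{2\nu}$ along the corresponding unit eigenvectors of $\Sigma$. They satisfy the constraint. Indeed, its left-hand side is constant for any solution of the second-order equation, and for $f_\pm$ it is a non-integer power of $x$ times a Laurent series. Counting dimensions, $f_\pm$ and the gauge mode span all constrained solutions, so

$$
U=f_+\alpha+f_-\beta+(\text{gauge mode}). \tag{20}
$$

The occupation numbers are the eigenvalues of $\beta^\dagger\beta$.

We now evaluate $(U,U)$ at both ends of each half axis. For $x>0$, we have $(U,U)=1$, $(f_\pm,f_\pm)=\pm1$ and $(f_+,f_-)=0$. For $x=e^{i\pi}|x|$, the factor $x^{-iK}$ acquires $e^{\pi K}$, so $(U,U)=e^{2\pi K}$. The factor $x^{\pm i\nu}$ acquires $e^{\mp\pi\nu}$, and $|x|/x$ changes sign, so $(f_\pm,f_\pm)=\mp e^{\mp2\pi\nu}$. The cross term still vanishes. We arrive at the exact relations

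$$
\alpha^\dagger\alpha-\beta^\dagger\beta=1,\qquad \beta^\dagger e^{2\pi\nu}\beta-\alpha^\dagger e^{-2\pi\nu}\alpha=e^{2\pi K}. \tag{21}
$$

For a single mode they give $|\beta|^2=\mathcal N(K,\nu_j)$. For two modes, $\nu\ge\tilde\nu_j$ gives

$$
e^{2\pi\tilde\nu_j}\beta^\dagger\beta\le e^{2\pi K}+e^{-2\pi\tilde\nu_j}(1+\beta^\dagger\beta), \tag{22}
$$

and $\nu\le\nu_j$ gives the reversed inequality with $\nu_j$. Thus $\mathcal N(K,\nu_j)\le\beta^\dagger\beta\le\mathcal N(K,\tilde\nu_j)$ as Hermitian matrices. The min–max principle completes the proof of (a).

The bounds are close at large $m$, since $\nu_j-\tilde\nu_j=\mathcal O(1/m)$. We also note that all physical modes decay as $\delta\mathcal A/\mu\propto a^{-3/2}$ at late times.

### C. Uniqueness of the amplified mode

First, we show that the modes with $M\ne j+1$ are never tachyonic. This is evident from Eq. (14) for $M=-(j+1)$.

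In Eq. (16), the first matrix has norm at most $\omega$, and $s\le\omega/\rho$. The upper entry of the second matrix is at least $-v^2/(3\rho^2)$, as one sees by minimizing over $s^2/\omega^2$. Its lower entry is at least $-2\omega^2/\rho^2$.

For $|M|\le j-1$ we have $\rho^2\ge2$, so $m^2(\mathcal W-\omega^2)\ge-(\sqrt2+1)\omega^2$. For $|M|=j$ we use $\rho^2\ge1/2$ and $2s|v|\le\omega^2/\rho$, which give $m^2(\mathcal W-\omega^2)\ge-(\sqrt2+2/3)\omega^2$. In both cases,

$$
\mathcal W\ge\Big(1-\frac{5}{2m^2}\Big)\omega^2\ge\frac38\,\omega^2>0 . \tag{23}
$$

Next, we bound the mode functions. The quantity $E=|b'|^2+b^\dagger\mathcal Wb$ equals $1$ at $s=0$ and obeys $dE/ds=b^\dagger(\partial_s\mathcal W)b$. The matrix $\mathcal W$ is a smooth function of $s\ge0$ and $m^{-2}\in[0,1/4]$. It is bounded below by a positive multiple of $(1+s)^2$, and $s\,\partial_s\mathcal W-2\mathcal W=\mathcal O(s)$ at large $s$. Hence $d\ln E/ds$ is bounded for $s\le1$, and is at most $2/s+\mathcal O(s^{-2})$ for $s\ge1$, uniformly in $m$. Integration gives

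$$
|b|^2\le R_j,\qquad |b'|^2\le R_j(1+m/x)^2\qquad\text{for all }x>0, \tag{24}
$$

with $R_j$ independent of $m$.

To bound the occupation numbers, we write

$$
\mathcal N(\kappa,\nu)=\frac{e^{2\pi(\kappa-\nu)}+e^{-4\pi\nu}}{1-e^{-4\pi\nu}} . \tag{25}
$$

Since $\mathcal N$ increases with $\kappa$, it suffices to check $M=j$ and $M=j-1$. For $m\ge2$,

$$
\begin{aligned}
\nu_j^2-\Big(jm+\frac1m+\frac m5\Big)^2&=\frac{15j-1}{25}m^2-\frac{13}{20}-\frac1{m^2}>0 &&(j\ge\tfrac12),\\
\tilde\nu_j^2-\Big((j-1)m+\frac1m+\frac m5\Big)^2&=\frac{65j-16}{25}m^2-4j-\frac{13}{20}-\frac1{m^2}>0 &&(j\ge1).
\end{aligned} \tag{26}
$$

Thus $n\le(e^{-2\pi m/5}+e^{-2\pi m})/(1-e^{-2\pi m})<e^{-m}$, which proves (b).

Finally, Eq. (8) implies

$$
\nu_j^2=\Big(\kappa_j-\frac m2\Big)^2-\frac14\Big(m^2+5+\frac4{m^2}\Big). \tag{27}
$$

The last term does not depend on $j$. Therefore $\kappa_j-\nu_j$ decreases strictly to $m/2$, while $\nu_j$ increases without bound. Equation (25) then gives (c).

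Since $m$ is the ratio of the background magnetic and electric fields, the limit $e^{\pi m}$ has the form expected for a Nielsen–Olesen mode [18] in parallel fields.

## V. Breaking of the universality at one loop

The simplest one-loop terms in Eq. (5) are the tadpoles, which correct the background equations (4). In this section we compute the part of the $\mathfrak m$ tadpoles that grows exponentially with $m$. We do not evaluate the rest, which contains the ultraviolet divergences and depends on the renormalization scheme.

### A. Backreaction in closed form

Only $M=j+1$ contributes to this part. For the other modes, choose the gauge $\mathbf P\cdot\chi=0$, in which the time component is a bounded multiple of $b_1$ (Appendix A). The sources are bilinear in the fields and their first derivatives. By Eq. (24), their momentum integrals up to a cutoff $x=X$ are bounded by a polynomial in $m$ and $X$ at fixed $j$.

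The mode $M=j+1$ is unconstrained for arbitrary $\mu(\tau)$ and $\phi(\tau)$. Each multiplet adds one oscillator $q_{\mathbf k}$ per momentum to Eq. (3):

$$
\delta L=\frac12\int\!\frac{d^3k}{(2\pi)^3}\left\{|\partial_\tau q_{\mathbf k}|^2-\Big[(k-j\mu)^2-j\mu^2-\frac{\partial_\tau\phi}{f}(k-j\mu)\Big]|q_{\mathbf k}|^2\right\}. \tag{28}
$$

Its mode function is $u(x)/\sqrt k$, where $u$ is the Bunch–Davies solution of Eq. (14) with the upper sign. Define $I_p=\int_0^Xdx\,x^p|u|^2$. Varying $\mu$ and $\phi$, we find that the additional multiplets shift Eq. (4) by

$$
\delta\xi=\frac{g_*^2}{12\pi^2m^2}\sum_jd_j\,j\,\big[(\kappa_j-m)I_1-I_2\big],\qquad
\delta\Big(\frac{m^3}{g_*^2}\Big)=\frac1{4\pi^2}\sum_jd_j\,\big[I_2-jmI_1\big]. \tag{29}
$$

A single term with $j=1$ reproduces the tensor-mode backreaction of CNI [5,6].

In Appendix B we show that, for $j\ge1/2$, $I_p=n_j\hat I_p$ up to terms that contain only powers and logarithms. Omitting the index $j$,

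$$
\hat I_1=\frac12\Big(3\kappa^2-\nu^2-\frac14\Big)\Lambda-\frac32\kappa\nu,\qquad
\hat I_2=\kappa\Big(\frac52\kappa^2-\frac32\nu^2-\frac78\Big)\Lambda-\nu\Big(\frac52\kappa^2-\frac23\nu^2-\frac23\Big), \tag{30}
$$

$$
\Lambda=\frac12\,\mathrm{Re}\Big[\psi\big(\tfrac12+i\kappa+i\nu\big)-\psi\big(\tfrac12+i\kappa-i\nu\big)\Big], \tag{31}
$$

where $\psi$ is the digamma function. The exponentially enhanced shift is therefore

$$
\delta\xi=\frac{g_*^2}{12\pi^2m^2}\sum_{j\ge1/2}d_j\,j\,n_j\,\mathcal D_j, \tag{32}
$$

$$
\mathcal D_j=\nu\Big(\kappa^2+\frac32m\kappa-\frac23\nu^2-\frac23\Big)-\Lambda\Big[\kappa\Big(\kappa^2-\nu^2-\frac34\Big)+\frac m2\Big(3\kappa^2-\nu^2-\frac14\Big)\Big]. \tag{33}
$$

The tree-level relation $\xi=m+1/m$ contains no coupling, and the exponent of $n_j$ differs for each $j$. A redefinition of $g_*$ thus cannot remove Eq. (32).

Different multiplets do not cancel at large $m$. In this limit $\Lambda\to\operatorname{arcsinh}\sqrt j$, and

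$$
\begin{aligned}
\frac{\mathcal D_j}{m^3}\to{}&\frac{j+1}{6}\Big[(2j+15)\sqrt{j(j+1)}-3(4j+5)\operatorname{arcsinh}\sqrt j\Big]\\
={}&\int_0^{z_-}\!\frac{z^2(j-z)\,dz}{\sqrt{z^2-2(j+1)z+j(j+1)}},
\end{aligned} \tag{34}
$$

where $z_-=j+1-\sqrt{j+1}$. The integral is positive because $z_-<j$.

### B. Dependence on the gauge group

We first consider the irreducible embedding, which has the deepest effective potential among the isotropic solutions [9]. At $m=3$, Eqs. (9) and (33) take the following values.

| $j$ | $n_j$ | $\mathcal D_j$ | $j\,n_j\mathcal D_j/(n_1\mathcal D_1)$ |
|---|---|---|---|
| 1 (CNI) | $1.4\times10^5$ | 2.6 | 1 |
| 2 | $5.4\times10^4$ | 28 | 8 |
| 3 | $3.6\times10^4$ | 108 | 31 |

At equal $g\lambda$, the total shift of $\xi$ from these modes is thus about 9 times that of CNI for SU(3), and about 40 times for SU(4). Higher spins dominate despite their smaller $n_j$, because their instability occurs at the larger physical momentum $\kappa_jH$.

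At large $j$ and fixed $m$, we have $\mathcal D_j=j^3m^3/3+\mathcal O(j^2\ln j)$ and $n_j\to e^{\pi m}$. Summing Eq. (32) over $j=2,\dots,N-1$ gives, as $N\to\infty$,

$$
\frac{\delta\xi}{m}\simeq\frac{(g\lambda)^2N^5}{180\pi^2}\,e^{\pi m}\simeq\frac{g^2N^2}{30\pi^2}\,e^{\pi m}. \tag{35}
$$

This term is small only if $g^2N^2e^{\pi m}\ll30\pi^2$. A small, fixed 't Hooft coupling $g^2N$ does not ensure this at large $N$. Equation (35) refers to the enhanced part only, since our bound on the remainder is not uniform in $N$.

Every other embedding in SU($N$) contains singlets. They do not enter $\delta\xi$, but each adds the Abelian term $I_2\propto e^{2\pi\xi}/\xi^4$ [15] to the axion equation. At large $m$, this exceeds the CNI factor $n_1\sim e^{2\pi(2-\sqrt2)m}$ exponentially. By (c), the irreducible embedding is therefore the only one in SU($N$) whose additional multiplets become negligible against the CNI tensor mode as $m\to\infty$ at fixed $N$. Even there the approach is slow, with $n_2/n_1\sim e^{-0.22m}$.

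## VI. Summary and discussion

We have extended the universality of Ref. [11] from linear perturbations to all tree-level correlators and to all compact gauge groups with a common axion coupling. At one loop, a model is specified by $g_*$ and the multiplicities $d_j$.

For every spin and helicity, the particle production in the additional multiplets follows from the identities (21). Each multiplet has one amplified mode, and for $j>1$ it is amplified less than the CNI tensor mode. The enhanced backreaction of these modes, Eq. (32), depends on the gauge group and grows as $N^5$ at fixed $g\lambda$ for the irreducible embedding. Backreaction limits derived for SU(2) therefore do not carry over to SU($N$) by the replacement $g\to g\lambda$.

Our results have three limitations. The spectrum assumes constant $m\ge2$ and $\xi$, so it does not describe transitions between embeddings [10]. The occupation numbers for $|M|\le j-1$ are bounded on both sides rather than determined exactly. Finally, among the functions $\mathcal G_j$ we have evaluated only the enhanced part of the tadpoles. The one-loop power spectra may restrict the parameters more strongly, and the mode functions needed to compute their enhanced part are given by Eq. (B1).

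## Appendix A: Elimination of the gauge mode

Fix $|M|\le j$. The commutation relations give $\mathcal C^2\chi=\mathbf P^2\chi-\mathbf P(\mathbf P\cdot\chi)+s^2\Sigma\chi$, and $\mathbf P^2=\omega^2+2sh$ at helicity $M$. Let $|M\rangle$ be the state of the multiplet with $L_3=M$, and define the vectors

$$
e=\hat{\mathbf z}|M\rangle,\qquad \ell=\mathbf L|M\rangle,\qquad P=e-s\ell .
$$

Using $\xi=m+1/m$, we obtain

$$
\Omega^2=\omega^2-PP^\dagger-\frac{2s}{m^2}\,\mathcal C,\qquad P^\dagger P=\omega^2 . \tag{A1}
$$

The definitions (12) give $he=0$, $\Sigma\ell=\ell$ and $\Sigma e=h\ell$. Hence $\mathcal CP=-s^2\ell$ and $P''+\Omega^2P=0$. This solution is the gauge mode, and the constraint in Eq. (13) is its conserved Wronskian with $\chi$.

Write $\ell=Me+\rho t$ with a unit vector $t\perp e$, and let $r$ complete the orthonormal basis. We have $t^\dagger ht=\ell^\dagger\Sigma e/\rho^2=\gamma$. For $|M|\le j-1$, the eigenvalues of $h$ on the $(t,r)$ plane are $\pm1$, and $\mathrm{tr}\,\Sigma=2$. With a suitable phase of $r$, these relations fix

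$$
h=\begin{pmatrix}0&0&0\\0&\gamma&\eta\\0&\eta&-\gamma\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}0&\rho\gamma&\rho\eta\\ \rho\gamma&1-M\gamma&-M\eta\\ \rho\eta&-M\eta&1+M\gamma\end{pmatrix} \tag{A2}
$$

in the basis $(e,t,r)$. For $|M|=j$, the vector $r$ is absent and only the upper-left $2\times2$ blocks remain.

Since $P=ve-s\rho t$, the space orthogonal to $P$ is spanned by $t_\perp=(s\rho e+vt)/\omega$ and $r$. Equation (A2) gives

$$
t_\perp^\dagger\mathcal Ct_\perp=\gamma v+\frac{sv}{\omega^2},\qquad r^\dagger\mathcal Ct_\perp=\eta\omega,\qquad r^\dagger\mathcal Cr=s-\gamma v . \tag{A3}
$$

The frame rotates according to $(P/\omega)'=\vartheta t_\perp$ and $t_\perp'=-\vartheta P/\omega$, with $\vartheta=\rho s^2/(m\omega^2)$.

Now set $\chi=b_1t_\perp+b_2r+\zeta P$. The constraint becomes

$$
\zeta'=\frac{2\vartheta}{\omega}\,b_1 . \tag{A4}
$$

The $t_\perp$ component of $\chi''+\Omega^2\chi=0$ contains $-\vartheta^2b_1$ from the rotation of the frame, and $2\omega\vartheta\zeta'=4\vartheta^2b_1$ from the term $\zeta P$. Combining these with Eqs. (A1) and (A3) gives Eq. (16). The $P$ component is the derivative of the constraint. Every solution of the reduced equation therefore lifts to a solution of Eq. (13), unique up to a constant in $\zeta$.

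In the product (19), the terms containing $\zeta$ cancel by Eq. (A4), leaving $-i(b^\dagger\tilde b'-b'^\dagger\tilde b)$. Removing $\zeta P$ by a gauge transformation generates a time component proportional to $\zeta'$. Its coefficient in Eq. (A4) is bounded, because $\vartheta\le1/(\rho m)$ and $\omega^2\ge\rho^2/[j(j+1)]$.

## Appendix B: Moments of the amplified mode

We omit the index $j$. The Bunch–Davies solution for $M=j+1$ is

$$
u=\frac{e^{\pi\kappa/2}}{\sqrt2}\,W_{-i\kappa,\,i\nu}(-2ix)\simeq\frac{e^{ix}(2x)^{-i\kappa}}{\sqrt2}\qquad(x\to\infty). \tag{B1}
$$

By the connection formula for the Whittaker function [19], the phases of $\alpha$ and $\beta$ depend on $\kappa$ only through $1/\Gamma(\tfrac12+i\kappa-i\nu)$ and $1/\Gamma(\tfrac12+i\kappa+i\nu)$, respectively.

Differentiating Eq. (14) with respect to $\kappa$ at fixed $\nu$ gives

$$
(u^*\partial_\kappa u'-u^{*\prime}\partial_\kappa u)'=\frac{2|u|^2}{x}. \tag{B2}
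$$

The bracket tends to $\ln2X$ at $x=X\to\infty$, and to $i(\alpha^*\partial_\kappa\alpha-\beta^*\partial_\kappa\beta)$ at $x\to0$. With $|\beta|^2=n$ and $|\alpha|^2=1+n$, we find

$$
I_{-1}=n\Lambda+\frac12\Big[\ln2X-\mathrm{Re}\,\psi\big(\tfrac12+i\kappa-i\nu\big)\Big]+o(1). \tag{B3}
$$

The higher moments follow as in the Kramers–Pasternack recursion for Coulomb wave functions [20]. The function $y=|u|^2$ obeys $y'''+4\mathcal Wy'+2\mathcal W'y=0$. Multiplying by $x^{p+1}$ and integrating by parts, we obtain for $p=0,1,2$

$$
4(p+1)I_p=4(2p+1)\kappa I_{p-1}-p(4\nu^2+p^2)I_{p-2}-2\nu(1+2n)\delta_{p0}+B_p(X). \tag{B4}
$$

The term with $\delta_{p0}$ is the boundary term at $x=0$, where $y\simeq x(1+2n)/(2\nu)$ plus an oscillating part that drops out. The boundary term $B_p(X)$ is fixed by the expansion of $y$ in powers of $1/x$. It is a polynomial in $X$, $\kappa$ and $\nu^2$ up to $o(1)$, and does not involve $n$.

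Collecting the coefficient of $n$, we have $\hat I_{-1}=\Lambda$ and $\hat I_0=\kappa\Lambda-\nu$. The cases $p=1,2$ then give Eq. (30).

## References

1. K. Freese, J. A. Frieman and A. V. Olinto, Phys. Rev. Lett. **65**, 3233 (1990).
2. P. Adshead and M. Wyman, Phys. Rev. Lett. **108**, 261302 (2012), arXiv:1202.2366.
3. E. Dimastrogiovanni and M. Peloso, Phys. Rev. D **87**, 103501 (2013), arXiv:1212.5184.
4. P. Adshead, E. Martinec and M. Wyman, JHEP **09** (2013) 087, arXiv:1305.2930.
5. E. Dimastrogiovanni, M. Fasiello and T. Fujita, JCAP **01** (2017) 019, arXiv:1608.04216.
6. A. Maleknejad and E. Komatsu, arXiv:1808.09076.
7. E. Dimastrogiovanni *et al.*, arXiv:2405.17411.
8. K. Ishiwata and E. Komatsu, JCAP **03** (2026) 052, arXiv:2512.10184.
9. T. Fujita, K. Mukaida, K. Murai and H. Nakatsuka, arXiv:2110.03228.
10. T. Murata, T. Fujita and T. Kobayashi, arXiv:2211.09489.
11. T. Fujita, K. Murai and R. Namba, arXiv:2203.03977.
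12. K. D. Lozanov, A. Maleknejad and E. Komatsu, arXiv:1805.09318.
13. V. Domcke, Y. Ema, K. Mukaida and R. Sato, arXiv:1812.08021.
14. S. Azyzy, A. Maleknejad and V. Kamali, arXiv:2610.37610, Sec. 2.2.
15. M. M. Anber and L. Sorbo, Phys. Rev. D **81**, 043534 (2010), arXiv:0908.4089.
16. A. V. Shytov, arXiv:cond-mat/0312011; N. A. Sinitsyn, arXiv:1411.4307.
17. S. Garcia-Saenz, Y. Lu and S. Renaux-Petel, arXiv:2611.32612.
18. N. K. Nielsen and P. Olesen, Nucl. Phys. B **144**, 376 (1978).
19. NIST Digital Library of Mathematical Functions, Sec. 13.14.
20. S. Pasternack, Proc. Natl. Acad. Sci. USA **23**, 91 (1937).
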